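\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}_c}
\newcommand{\g}{\mathbb{G}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\tc}{\widetilde{\chi}}

\begin{document}

\title[Strong Banach property (T) for complex quantum groups]{Strong Banach property (T) for complex semisimple quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

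\begin{abstract}
Lafforgue's strong property (T) extends the rigidity of higher rank Lie groups to representations of small exponential growth. No non-compact locally compact group has this property with respect to all Banach spaces. We prove that quantum groups can have it. For $0<q<1$, the Drinfeld double of the $q$-deformation $G_q$ of a simply connected compact semisimple Lie group has strong property (T) with respect to every Banach space if and only if $G$ has no $SU(2)$ factor. The admissible growth and the rate of convergence are explicit, and every cocycle for such a representation is a coboundary. The main examples are the quantum groups $SL_q(n,\mathbb{C})$ with $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Kazhdan's property (T) says that, in unitary representations, the projection onto the invariant vectors is a uniform limit of averaging operators. Lafforgue \cite{La08} discovered that unitarity can be relaxed considerably. A locally compact group $H$ with a word length $\ell$ has {\it strong property (T)} with respect to a class of Banach spaces if there is $s>0$ such that, for each $C\geq 1$, there are compactly supported measures $b_N$ with
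\begin{equation}\label{eq-intro1}
\norm{\pi(b_N)-\Pi_{\pi}}\longrightarrow 0
\end{equation}
uniformly over all representations $\pi$ on spaces of that class satisfying
\begin{equation}\label{eq-intro2}
\norm{\pi(g)^{\pm 1}}\leq Ce^{s\ell(g)},\qquad g\in H.
\end{equation}
Here $\Pi_{\pi}$ is a projection onto the invariant vectors. The property obstructs known approaches to the Baum--Connes conjecture, produces superexpanders \cite{La08,La09}, and enters the work on Zimmer's conjecture \cite{BFH22}.

Higher rank simple Lie groups and their lattices have strong property (T) for Hilbert spaces \cite{La08,LS15,Sa19}. Over non-archimedean fields, it holds for all Banach spaces of non-trivial type \cite{La09,Li14}. Some restriction on the space is unavoidable, since \eqref{eq-intro1} fails on $L^1(H)$ whenever $H$ is non-compact. Moreover, every second countable $H$ acts properly by affine isometries on some reflexive space \cite{HP06}.

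The quantum counterpart of a complex semisimple Lie group is the {\it Drinfeld double} $D(G_q)$ of a Drinfeld--Jimbo $q$-deformation $G_q$ \cite{PW90,VY20}. This is a non-compact locally compact quantum group. Its representations also describe those of the tensor category $\mathrm{Rep}(G_q)$ and of the associated subfactors \cite{PV15,NY16}. Its rigidity has been studied along two lines.

(1) The first concerns unitary representations. The double of $SU_q(2)$ does not have property (T) \cite{Pu93,DFY14}. Arano proved that $D(G_q)$ has property (T) for simple $G$ of higher rank, by analysing its unitary dual \cite{Ar18,Ar17}. See also \cite{Jo16} for $G_2$.

(2) The second goes beyond positivity. Arano, de Laat and Wahl proved a Howe--Moore type theorem on the convergence at infinity of completely bounded multipliers on $\mathrm{Rep}(G_q)$ \cite{ALW18}. This is a qualitative result on bounded coefficients, and it holds in rank one as well. Non-unitary representations of quantum groups have otherwise been studied mainly through the similarity problem \cite{BY19,KY26}.

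These results raise the question whether Lafforgue's theorem holds for $D(G_q)$. To our knowledge, it has been open even for uniformly bounded representations on Hilbert spaces. The classical proofs pass to subgroups of rank two and use oscillatory integrals on compact groups, and neither step has an evident quantum version.

Our starting point is the Khintchine inequality of Youn \cite{Yo24} for central Fourier series, which also holds on $G_q$ and fails on $G$. The idea there is that the modular structure has a {\it smoothing effect}. A twist by the modular matrices makes characters exponentially small, while the competing terms grow only polynomially. The $L^2$-case of this effect appears earlier in \cite{KW22}. We apply the idea to individual matrix coefficients, where it needs no assumption on the Banach space. For example, in $SU_q(3)$ it gives $\norm{u_{13}}\leq q^2$, whereas $\norm{u_{12}}=q$. A reflection in the Weyl group exchanges these two coefficients, and the extra factor $q$ produces the rigidity.

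To state the result, let $u^{\lambda}$ be the irreducible representation of $G_q$ with highest weight $\lambda$. Let $\rho$ be the half sum of the positive roots, and put $|\lambda|=(\lambda,\rho)$. The counterpart of \eqref{eq-intro2} is that the coefficients of $(\id\otimes \pi)(u^{\lambda})$ {\it and of its inverse} have norm at most $Cq^{-s|\lambda|}$. In Section 3, assuming that $G$ has no $SU(2)$ factor, we construct explicit averaging elements $b_N$ such that
\begin{equation}\label{eq-intro3}
\norm{\pi(b_N)-\Pi_{\pi}}\lesssim C^4 q^{\frac{N}{2}\left(1-\frac{s}{s_0}\right)},\qquad s<s_0=\frac{1}{1+4(\rho,\rho)},
\end{equation}
for all such representations of $D(G_q)$ on {\it arbitrary} Banach spaces (Theorem \ref{thm-main}). We deduce that their first cohomology vanishes (Corollary \ref{cor-main}). We do not claim that $s_0$ is optimal. The overall scheme is Lafforgue's: one proves a Cauchy estimate along the roots, and then treats the non-trivial representations of the compact subgroup. The deduction of the corollary is also his.

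Section 4 gives examples. It also shows that the rank assumption and the bound on the inverses are both necessary.

\section{Preliminaries}

\subsection{Compact quantum groups and representations}

We refer to \cite{NT13} for the facts in this subsection and the next. Let $\g$ be a compact quantum group with Hopf $*$-algebra $\Pol(\g)$, counit $\varepsilon$ and antipode $S$. Representations of $\g$ are finite dimensional and unitary. For a representation $u=u^V\in B(V)\otimes \Pol(\g)$ and $\xi,\eta\in V$, we write $u_{\eta,\xi}=(\eta^*\otimes 1)u(\xi\otimes 1)$. Then
\begin{equation}\label{eq-product}
u^V_{\eta,\xi}\,u^W_{\eta',\xi'}=u^{V\otimes W}_{\eta\otimes \eta',\xi\otimes \xi'}.
\end{equation}

Choose an orthonormal basis $(e_k)$ of $V$ in which the modular matrix $Q$ is diagonal, with entries $Q_k$. The conjugate representation on $\overline{V}$ is the unitary matrix with entries
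\begin{equation}\label{eq-conj}
\overline{u}_{kl}=Q_k^{\frac12}Q_l^{-\frac12}u_{kl}^*,
\end{equation}
and the vector
\begin{equation}\label{eq-R}
R=\sum_k Q_k^{\frac12}e_k\otimes \overline{e}_k\in V\otimes \overline{V}
\end{equation}
is invariant. The modular group of the Haar state satisfies $\sigma_z(u_{kl})=(Q_kQ_l)^{\mathrm{i}z}u_{kl}$. Applying it to the character $\chi_V=\sum_k u_{kk}$ gives the {\it twisted character}
\begin{equation}
\tc_V=\sigma_{-\frac{\mathrm{i}}{2}}(\chi_V)=\sum_k Q_ku_{kk}.
\end{equation}
This is the case $p=1$ of the elements $\sigma_{-\mathrm{i}/2p}(\chi_V)$ used in \cite{Yo24}. Twisted characters obey the fusion rules, because $\sigma_{-\mathrm{i}/2}$ is multiplicative.

\subsection{Drinfeld--Jimbo $q$-deformations}

Let $G$ be a simply connected compact semisimple Lie group and let $0<q<1$. We write $\alpha_i$ for the simple roots, $s_i$ for the simple reflections and $\omega_i$ for the fundamental weights. The weight lattice is $P$, the set of dominant weights is $P_+$, and the root lattice is $P_0$. The invariant form is normalized so that short roots have square length $2$ in each simple factor. Put
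\begin{equation}
q_i=q^{(\alpha_i,\alpha_i)/2}=q^{(\alpha_i,\rho)}\leq q .
\end{equation}

Representations of $G_q$ are the finite dimensional admissible unitary modules over $U_q(\mathfrak{g})$. The generators of $U_q(\mathfrak{g})$ satisfy $F_i^*=K_i^{-1}E_i$ and
\begin{equation}\label{eq-coproduct}
\hD(E_i)=E_i\otimes 1+K_i\otimes E_i,\qquad \hD(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
\end{equation}
The irreducible modules $V_{\lambda}$, $\lambda\in P_+$, have the classical weights and fusion rules. The matrix $Q$ acts on vectors of weight $\nu$ by $q^{-2(\nu,\rho)}$ \cite[Proposition 2.4.10]{NT13}.

Let $\xi_{\lambda}\in V_{\lambda}$ be a unit highest weight vector, and put $g_{\lambda}=u^{\lambda}_{\xi_{\lambda},\xi_{\lambda}}$. By \eqref{eq-product},
\begin{equation}\label{eq-semigroup}
g_{\lambda}g_{\mu}=g_{\lambda+\mu}.
\end{equation}
For a module $V$, let $|V|$ be the maximum of $|\lambda|=(\lambda,\rho)$ over its irreducible components $V_{\lambda}$. Then $|\overline{V}|=|V|$ and $|V\otimes W|=|V|+|W|$.

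The generators $E_i,F_i,K_i$ define a quantum subgroup $\h_i\cong SU_t(2)$ with $t=q_i$. Its irreducible module $H_n$ has an orthonormal basis $v_0,\dots,v_n$ with $K_iv_k=t^{n-2k}v_k$, $F_iv_n=0$ and
\begin{equation}\label{eq-fk}
F_iv_k=f_kv_{k+1},\qquad f_k=\left(t^{2k-n}[k+1]_t[n-k]_t\right)^{\frac12}\geq 1
\end{equation}
for $0\leq k<n$. The inequality follows from $[r]_t=\frac{t^{-r}-t^{r}}{t^{-1}-t}\geq t^{1-r}$.

We denote the basis of $H_1$ by $e_1=v_0$ and $e_2=v_1$. The vector $e_1\otimes e_2-te_2\otimes e_1$ is invariant, and the representation on $H_1$ is
\begin{equation}
w=\begin{pmatrix} a&-tc^*\\ c&a^*\end{pmatrix}.
\end{equation}
With $z=c^*c=cc^*$, we have
\begin{equation}\label{eq-su2}
a^*a=1-z,\qquad aa^*=1-t^2z,\qquad az=t^2za .
\end{equation}
The elements $a^n$ and $a^{*n}$ are the diagonal coefficients of $H_n$ at $v_0$ and $v_n$, respectively.

\subsection{The Drinfeld double and its Banach representations}

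Let $\U$ be the algebraic direct sum $\bigoplus_{\tau\in P_+}B(V_{\tau})$, viewed as a space of functionals on $\Pol(G_q)$. Its coproduct $\hD$ is dual to the product of $\Pol(G_q)$. Let $p_{\tau}$ be the unit of $B(V_{\tau})$, and put $p_Y=\sum_{\tau\in Y}p_{\tau}$ for finite $Y\subseteq P_+$.

The algebra $\D$ of the Drinfeld double is the unital $*$-algebra generated by $\Pol(G_q)$ and $\U$, subject to the relations
\begin{equation}\label{eq-double}
u^V\hD(f)=\hD^{\mathrm{op}}(f)u^V\quad \text{in }B(V)\otimes \D
\end{equation}
for all $V$ and $f\in \U$. Here the first legs act on $V$. Unitary representations of $D(G_q)$ are the $*$-representations of $\D$ that are non-degenerate on $\U$. See \cite{DFY14,NY16,VY20}, up to left-right conventions. The trivial representation is the character $\varepsilon$ of $\D$ which extends the counit and satisfies $\varepsilon(p_0)=1$.

We record two consequences of \eqref{eq-double}. First, compressing it by $1\otimes p_0$ shows that $(1\otimes p_0)u^{\lambda}(1\otimes p_0)$ commutes with $B(V_{\lambda})\otimes 1$. Hence
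\begin{equation}\label{eq-m}
p_0u^{\lambda}_{\eta,\xi}p_0=\la \xi,\eta\ra m_{\lambda},\qquad m_{\lambda}=p_0g_{\lambda}p_0=\frac{p_0\tc_{V_\lambda}p_0}{d_{\lambda}},
\end{equation}
where $d_{\lambda}$ is the quantum dimension. The element $m_{\lambda}$ plays the role of the uniform measure on a double coset of the maximal compact subgroup. By \eqref{eq-conj} we have $m_{\lambda}^*=m_{\overline{\lambda}}$, where $V_{\overline{\lambda}}\cong \overline{V_{\lambda}}$.

Secondly, let $x$ be a coefficient of $V$, and let $Y$ be the set of components of $V\otimes V_{\tau}\otimes \overline{V}$. Then
\begin{equation}\label{eq-finite}
xp_{\tau}=p_Yxp_{\tau},\qquad p_{\tau}x=p_{\tau}xp_Y.
\end{equation}
Indeed, if $Y'$ is the set of components of $V\otimes V_{\tau}$, then \eqref{eq-double} gives $u(1\otimes p_{\tau})=\hD^{\mathrm{op}}(p_{Y'})u(1\otimes p_{\tau})$. The second leg of $\hD^{\mathrm{op}}(p_{Y'})$ is supported on $Y$ by Frobenius reciprocity. This proves the first identity, and the second follows by taking adjoints.

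A {\it representation} of $D(G_q)$ on a Banach space $X$ is a unital homomorphism $\pi:\D\rightarrow B(X)$. A vector $v$ is {\it invariant} if $\pi(y)v=\varepsilon(y)v$ for all $y\in \D$. For $C\geq 1$ and $s\geq 0$, we say that $\pi$ has {\it growth $(C,s)$} if $\norm{\pi(p_0)}\leq C$ and
\begin{equation}\label{eq-growth}
\norm{\pi(u^{\lambda}_{\eta,\xi})}\leq Cq^{-s|\lambda|},\qquad \norm{\pi\big((u^{\lambda}_{\eta,\xi})^*\big)}\leq Cq^{-s|\lambda|}
\end{equation}
for all $\lambda\in P_+$ and all unit vectors $\xi,\eta\in V_{\lambda}$.

The operators in \eqref{eq-growth} are the coefficients of $Z_{\lambda}=(\id\otimes \pi)(u^{\lambda})$ and of $Z_{\lambda}^{-1}$. Since $n_{\lambda}=\dim V_{\lambda}$ grows polynomially, one may instead bound $\norm{Z_{\lambda}^{\pm1}}$ for any reasonable cross norm on $V_{\lambda}\otimes X$. This changes $s$ by an arbitrarily small amount.

\section{Strong property (T) for all Banach spaces}

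In this section $G$ has no $SU(2)$ factor, and $\pi$ is a representation of growth $(C,s)$ on a Banach space $X$, with $s<1$. The smoothing effect that we need is the following.

\begin{lemma}\label{lem-smooth}
Let $\xi,\eta$ be unit vectors in a module $V$. Then $\norm{\pi(u_{\eta,\xi})}\leq Cq^{-s|V|}$. If $\xi$ and $\eta$ are weight vectors, then also
\begin{equation}
\norm{\pi(u_{\eta,\xi})}\leq Cq^{-s|V|}\,q^{(\wt\,\eta-\wt\,\xi,\rho)}.
\end{equation}
\end{lemma}

\begin{proof}
An orthogonal decomposition of $V$ into irreducibles gives $u_{\eta,\xi}=\sum_r u_{\eta_r,\xi_r}$ with $\sum_r\norm{\eta_r}\norm{\xi_r}\leq 1$. So both inequalities in \eqref{eq-growth} hold for $V$, with $|V|$ in place of $|\lambda|$. For weight vectors, \eqref{eq-conj} reads
\begin{equation}
u_{\eta,\xi}=q^{(\wt\,\eta-\wt\,\xi,\rho)}\big(\overline{u}_{\overline{\eta},\overline{\xi}}\big)^*.
\end{equation}
Now apply the second inequality in \eqref{eq-growth} to $\overline{V}$.
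\end{proof}

We pass to matrix coefficients of $\pi$. Fix $\tau\in P_+$, a vector $v\in \pi(p_0)X$ and a functional $\zeta\in X^*$. Choose an orthonormal basis $(e^{\tau}_k)$ of $V_{\tau}$, with matrix units $e^{\tau}_{kl}\in \U$. Define $T:X\rightarrow V_{\tau}$ and $\Phi:\Pol(G_q)\rightarrow V_{\tau}$ by
\begin{equation}\label{eq-Phi}
Ty=\sum_k\zeta\big(\pi(e^{\tau}_{1k})y\big)e^{\tau}_k,\qquad \Phi(x)=T\pi(x)v .
\end{equation}
For $f\in \U$ we have $T\pi(f)=fT$ and $\pi(f)v=\varepsilon(f)v$. Therefore \eqref{eq-double} shows that
\begin{equation}\label{eq-A}
A_V:V\rightarrow V_{\tau}\otimes V,\qquad A_Ve_l=\sum_k\Phi(u_{kl})\otimes e_k,
\end{equation}
is an intertwiner for every module $V$. Note that $\Phi(u_{\eta,\xi})=(1\otimes \eta^*)A_V\xi$.

Put $M=C^2\norm{T}\norm{v}$. Up to the end of the proof of Proposition \ref{prop-main}, the constants implicit in $\lesssim$ depend only on $G$, $q$ and $\tau$.

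Let $\xi$ be a unit weight vector with $E_j\xi=0$, and let $n=\la \wt\,\xi,\alpha_j^{\vee}\ra$. We define its {\it reflection} by
\begin{equation}
\widetilde{\xi}=F_j^n\xi/\norm{F_j^n\xi}.
\end{equation}
Up to a scalar, this is the action of Lusztig's braid operator. The weight of $\widetilde{\xi}$ is $s_j(\wt\,\xi)$. If $\xi_1,\xi_2$ are two such vectors, then \eqref{eq-coproduct} shows that the reflection of $\xi_1\otimes \xi_2$ is $\widetilde{\xi}_1\otimes \widetilde{\xi}_2$.

\begin{lemma}\label{lem-reflect}
Let $\xi,\eta\in V$ be unit vectors of the same weight with $E_j\xi=E_j\eta=0$. Then
\begin{equation}
\norm{\Phi(u_{\eta,\xi})}\lesssim \big\Vert\Phi(u_{\widetilde{\eta},\widetilde{\xi}})\big\Vert .
\end{equation}
\end{lemma}

\begin{proof}
Let $\iota_{\xi},\iota_{\eta}:H_n\rightarrow V$ be the isometric $\h_j$-intertwiners sending $v_0$ to $\xi$ and $\eta$. They send $v_n$ to $\widetilde{\xi}$ and $\widetilde{\eta}$. The map
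\begin{equation}
B=(1\otimes \iota_{\eta}^*)A_V\iota_{\xi}:H_n\rightarrow V_{\tau}\otimes H_n
\end{equation}
is an $\h_j$-intertwiner, hence a multiple of an isometry. Thus
\begin{equation}
\norm{\Phi(u_{\eta,\xi})}\leq \norm{Bv_0}=\norm{Bv_n}.
\end{equation}

Write $Bv_n=\sum_{k=0}^ny_k\otimes v_{n-k}$, so that $y_0=\Phi(u_{\widetilde{\eta},\widetilde{\xi}})$. We have $K_jy_k=q_j^{-2k}y_k$, so $y_k=0$ for $k\geq \dim V_{\tau}$. The coefficient of $v_{n-k}$ in the equation $\hD(F_j)Bv_n=0$ gives
\begin{equation}
q_j^{n-2k}F_jy_k+f_{n-k-1}y_{k+1}=0,\qquad 0\leq k<n .
\end{equation}
By \eqref{eq-fk} we obtain $\norm{y_{k+1}}\leq q_j^{-2k}\norm{F_j}_{B(V_{\tau})}\norm{y_k}$. Hence $\norm{Bv_n}\lesssim \norm{y_0}$, uniformly in $n$.
\end{proof}

Next we reduce to $SU_t(2)$. Fix a simple root $\alpha_i$, a weight $\lambda\in P_+$ and an integer $L\geq 1$ such that $\Lambda=\lambda+L\alpha_i\in P_+$. Put
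\begin{equation}
t=q_i,\qquad m=\la \lambda,\alpha_i^{\vee}\ra,\qquad n=m+2L,\qquad \mu=\Lambda-n\omega_i .
\end{equation}
Then $\mu\in P_+$ and $\la\mu,\alpha_i^{\vee}\ra=0$. Identify $H_1$ with $\mathrm{span}\{\xi_{\omega_i},F_i\xi_{\omega_i}\}\subseteq V_{\omega_i}$, and consider
\begin{equation}
W'=H_1^{\otimes n}\otimes \xi_{\mu}\subseteq W=V_{\omega_i}^{\otimes n}\otimes V_{\mu}.
\end{equation}
The subspace $W'$ is the sum of the weight spaces of $W$ with weights in $\Lambda-\n_0\alpha_i$. An irreducible component of $W$ meets $W'$ only if its highest weight has the form $\Lambda-k\alpha_i$. In that case the intersection is the $\h_i$-module generated by the highest weight vector, which is a copy of $H_{n-2k}$.

These $\h_i$-modules are inequivalent for different $k$. So restriction to $\h_i$ is a bijection from $\mathrm{span}\{u^W_{\eta,\xi}:\xi,\eta\in W'\}$ onto the span $\mathcal{P}_n$ of the coefficients of $H_n,H_{n-2},\dots$. Let $J$ be its inverse, and put
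\begin{equation}
\Psi=\Phi\circ J:\mathcal{P}_n\rightarrow V_{\tau}.
\end{equation}
Thus $J$ sends a coefficient of $H_{n-2k}$ to the corresponding coefficient of $V_{\Lambda-k\alpha_i}$. In particular,
\begin{equation}\label{eq-J}
J(a^m)=g_{\lambda},\qquad J(a^{m+2})=g_{\lambda+\alpha_i}.
\end{equation}

\begin{lemma}\label{lem-main}
Let $y\in \Pol(SU_t(2))$ be the diagonal coefficient of a unit weight vector $\theta\in H_1^{\otimes m}$. Then
\begin{equation}
\norm{\Psi(zy)}\lesssim Mq^{-s|\lambda|}\,t^{(1-s)L}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the operators $\mathsf{A}x=a^*xa$ and $\mathsf{B}x=zx$ on $\Pol(SU_t(2))$. By \eqref{eq-su2}, we have $\mathsf{BA}=t^2\mathsf{AB}$ and $(\mathsf{A}+\mathsf{B})1=1$. Expanding $z=\mathsf{B}(\mathsf{A}+\mathsf{B})^{L-1}1$ by the $q$-binomial formula gives
\begin{equation}\label{eq-binomial}
zy=\sum_{k=0}^{L-1}\binom{L-1}{k}_{t^2}\,t^{2k}\,a^{*k}z^{L-k}a^ky .
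\end{equation}
The Gaussian binomial coefficients are at most $\prod_{r\geq 1}(1-t^{2r})^{-1}$.

Fix $k$ and put $l=L-k$. Then
\begin{equation}
a^{*k}z^{l}a^ky=(-t)^{-l}\big(w_{22}^kw_{12}^l\big)\big(w_{21}^lw_{11}^ky\big).
\end{equation}
Write $W=W_1\otimes W_2$ with $W_1=V_{\omega_i}^{\otimes L}$, and set
\begin{align}
\eta_1&=e_2^{\otimes k}\otimes e_1^{\otimes l},& \eta_2&=e_2^{\otimes l}\otimes e_1^{\otimes k}\otimes \theta\otimes \xi_{\mu},\\
\xi_1&=e_2^{\otimes L},& \xi_2&=e_1^{\otimes L}\otimes \theta\otimes \xi_{\mu}.
\end{align}
The vectors $\eta_1\otimes \eta_2$ and $\xi_1\otimes \xi_2$ lie in $W'$ and have the same weight, and
\begin{equation}\label{eq-lift}
J(a^{*k}z^la^ky)=(-t)^{-l}u^W_{\eta_1\otimes \eta_2,\xi_1\otimes \xi_2}.
\end{equation}

Since $G$ has no $SU(2)$ factor, there is $j\neq i$ with $(\alpha_i,\alpha_j)<0$. Then $-(\alpha_i,\alpha_j)\geq \frac12(\alpha_i,\alpha_i)=(\alpha_i,\rho)$, so
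\begin{equation}\label{eq-gain}
q^{(s_j\alpha_i,\rho)}=q^{(\alpha_i,\rho)-(\alpha_i,\alpha_j)}\leq t^2 .
\end{equation}
The four vectors above are killed by $E_j$, because their weights differ from the highest weights of $W_1$ and $W_2$ by multiples of $\alpha_i$. Moreover $\wt\,\widetilde{\eta}_1-\wt\,\widetilde{\xi}_1=l\,s_j\alpha_i$ and $|W_1|+|W_2|=|\Lambda|$. We apply Lemma \ref{lem-reflect} to \eqref{eq-lift}, and then Lemma \ref{lem-smooth} to each of the two factors:
\begin{align}
\norm{\Psi(a^{*k}z^la^ky)}&\lesssim t^{-l}\norm{T\,\pi\big(u^{W_1}_{\widetilde{\eta}_1,\widetilde{\xi}_1}\big)\,\pi\big(u^{W_2}_{\widetilde{\eta}_2,\widetilde{\xi}_2}\big)v}\\
&\leq t^{-l}\cdot Mq^{-s|\Lambda|}\,t^{2l}.
\end{align}
Inserting this into \eqref{eq-binomial}, we obtain
\begin{equation}
\norm{\Psi(zy)}\lesssim Mq^{-s|\Lambda|}\sum_{k=0}^{L-1}t^{2k}t^{L-k}\lesssim Mq^{-s|\Lambda|}t^L .
\end{equation}
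Finally, $q^{-s|\Lambda|}=q^{-s|\lambda|}t^{-sL}$.
\end{proof}

\begin{remark}
The rank assumption is used only in \eqref{eq-gain}. Without the reflection, Lemma \ref{lem-smooth} would give $t^{l}$ in place of $t^{2l}$. This would exactly cancel the factor $t^{-l}$ in \eqref{eq-lift} and leave no decay.
\end{remark}

Lemma \ref{lem-main} controls both the trivial and the non-trivial $\tau$. Let $\mathsf{r}_i$ be the orthogonal projection of $V_{\tau}$ onto the orthogonal complement of the $\h_i$-invariant vectors.

\begin{proposition}\label{prop-main}
Suppose that $\lambda$ and $\lambda+L\alpha_i$ are dominant with $L\geq 1$, and let $m=\la\lambda,\alpha_i^{\vee}\ra$. Then
\begin{equation}\label{eq-spherical}
\norm{\pi(m_{\lambda+\alpha_i})-\pi(m_{\lambda})}\lesssim C^4q^{-s|\lambda|}q_i^{(1-s)L}.
\end{equation}
If $m\geq 2$, then for every $\tau$ we also have
\begin{equation}\label{eq-nonspherical}
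\norm{\mathsf{r}_i\Phi(g_{\lambda})}\lesssim Mq^{-s|\lambda|}\left(q_i^{2m}+m\,q_i^{(1-s)L}\right).
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{eq-spherical}, take $\tau=0$. For $0\leq k\leq m+1$, let $h_k\in H_1^{\otimes (m+2)}$ be the basis tensor with $e_2$ in position $k+1$ and $e_1$ elsewhere. These vectors span a weight space. Each $h_{k+1}-th_k$ arises by inserting the invariant vector into $e_1^{\otimes m}$, so it lies in the $H_m$-isotypic component. The orthogonal complement of these differences in the weight space is spanned by $\sum_kt^kh_k$, which therefore lies in $H_{m+2}$. So the component of $h_0$ in $H_{m+2}$ has square norm
\begin{equation}
\kappa=\Big(\sum_{k=0}^{m+1}t^{2k}\Big)^{-1}\geq 1-t^2 .
\end{equation}
The diagonal coefficient of $h_0$ is $a^*a^{m+1}=a^m-za^m$. By \eqref{eq-m} and \eqref{eq-J},
\begin{equation}
\Psi(a^*a^{m+1})=\kappa\,\Phi(g_{\lambda+\alpha_i})+(1-\kappa)\Phi(g_{\lambda}),
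\end{equation}
and hence
\begin{equation}
\Psi(za^m)=\kappa\,\zeta\big(\pi(m_{\lambda}-m_{\lambda+\alpha_i})v\big).
\end{equation}
Apply Lemma \ref{lem-main} with $y=a^m$, $\norm{\zeta}\leq 1$ and $v=\pi(p_0)v'$, where $\norm{v'}\leq 1$. Then $M\leq C^4$, and taking the supremum over $\zeta$ and $v'$ gives \eqref{eq-spherical}.

For \eqref{eq-nonspherical}, let $\tc_k$ be the twisted character of $H_k$, with $\tc_{-1}=0$. Then $\tc_1=t^{-1}a+ta^*$ and $\tc_k\tc_1=\tc_{k+1}+\tc_{k-1}$ for $k\geq 0$. Put
\begin{equation}
x_k=t^{-k}a^k+t^ka^{*k},\qquad y_k=t^{k+1}a^{k-1}+t^{1-k}a^{*(k-1)}.
\end{equation}
The relations \eqref{eq-su2} give $x_{k+1}=x_k\tc_1-x_{k-1}+zy_k$ for $k\geq 1$. Since $x_0=2$ and $x_1=\tc_1$, induction yields
\begin{equation}
x_m=\tc_m-\tc_{m-2}+z\sum_{k=1}^{m-1}y_k\tc_{m-1-k}.
\end{equation}
Equivalently,
\begin{equation}\label{eq-chebyshev}
a^m=t^m(\tc_m-\tc_{m-2})-t^{2m}a^{*m}+\sum_{k=1}^{m-1}z\cdot t^my_k\tc_{m-1-k}.
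\end{equation}
We apply $\mathsf{r}_i\Psi$ to the three terms on the right.

The first term gives zero. Indeed, let $B:H_m\rightarrow V_{\tau}\otimes H_m$ be the compression of $A_{V_{\lambda}}$ to the $\h_i$-module generated by $\xi_{\lambda}$. With $R$ as in \eqref{eq-R} for $H_m$, we have
\begin{equation}
\Psi(\tc_m)=(1\otimes R^*)(B\otimes 1)R,
\end{equation}
which is an $\h_i$-invariant vector. The same argument with $V_{\lambda-\alpha_i}$ applies to $\tc_{m-2}$.

The second term contributes at most $t^{2m}Mq^{-s|\lambda|}$, because $J(a^{*m})$ is the diagonal coefficient of a unit vector in $V_{\lambda}$.

In the third term, $t^my_k\tc_{m-1-k}$ is a positive combination of diagonal coefficients of unit weight vectors in $H_1^{\otimes (m-2)}$. The scalars in this combination sum to
\begin{equation}
t^m(t^{k+1}+t^{1-k})[m-k]_t\leq \frac{2}{1-t^2}.
\end{equation}
After tensoring with the unit invariant vector of $H_1^{\otimes 2}$, we may regard these weight vectors as elements of $H_1^{\otimes m}$ without changing their coefficients. By Lemma \ref{lem-main}, the third term contributes $\lesssim mMq^{-s|\lambda|}t^{(1-s)L}$. This proves \eqref{eq-nonspherical}.
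\end{proof}

We can now prove the main result. Choose a set $\Sigma\subseteq P_+$ of representatives for the finite group $P/P_0$, and put
\begin{equation}
b_N=\frac{1}{\#\Sigma}\sum_{\mu\in \Sigma}m_{2N\rho+\mu},\qquad s_0=\frac{1}{1+4(\rho,\rho)}.
\end{equation}

\begin{theorem}\label{thm-main}
Let $G$ be a simply connected compact semisimple Lie group with no $SU(2)$ factor. Let $0<q<1$ and $0\leq s<s_0$, and put $\delta=\frac12(1-\frac{s}{s_0})$. There is a constant $K$, depending only on $G$, $q$, $s$ and $\Sigma$, with the following property. For every representation $\pi$ of $D(G_q)$ of growth $(C,s)$ on any Banach space $X$, there is a projection $\Pi$ onto the invariant vectors such that
\begin{equation}
\norm{\pi(b_N)-\Pi}\leq KC^4q^{\delta N}
\end{equation}
for all $N\in \n$. Moreover, $\pi(y)\Pi=\Pi\pi(y)=\varepsilon(y)\Pi$ for all $y\in \D$.
\end{theorem}

\begin{proof}
In this proof the implicit constants may also depend on $s$ and on the fixed weights $\mu,\mu'$.

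{\it Step 1: convergence.} Fix $\mu\in P$, and put $\lambda=2N\rho+\mu$ and $L=\lfloor N/2\rfloor$. Cartan integers are at least $-3$, so $\lambda$ and all $\lambda+L\alpha_i$ are dominant for large $N$. Since $q_i\leq q$,
\begin{equation}\label{eq-rate}
q^{-s|\lambda|}q_i^{(1-s)L}\lesssim q^{-2sN(\rho,\rho)+(1-s)N/2}=q^{\delta N}.
\end{equation}
If $\mu'-\mu\in P_0$, we can pass from $\mu$ to $\mu'$ in finitely many steps $\pm\alpha_i$. So \eqref{eq-spherical} gives
\begin{equation}
\norm{\pi(m_{2N\rho+\mu'})-\pi(m_{2N\rho+\mu})}\lesssim C^4q^{\delta N}
\end{equation}
for large $N$. In particular, this applies to $\mu'=\mu+2\rho$. Therefore $\pi(m_{2N\rho+\mu})$ converges in norm, at the same rate, to an operator $\Pi_{\mu}$ that depends only on $\mu+P_0$.

Let $\Pi$ be the average of the $\Pi_{\mu}$ over $\mu\in \Sigma$. The stated estimate follows, the finitely many small $N$ being covered by $\norm{\pi(m_{\lambda})}\leq C^3q^{-s|\lambda|}$. Note that $\Pi_{\mu}=\pi(p_0)\Pi_{\mu}\pi(p_0)$, and that $\Pi$ fixes every invariant vector.

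{\it Step 2: the other isotypic components.} Let $v\in \pi(p_0)X$. We claim that
\begin{equation}\label{eq-weak}
\pi(p_{\tau}g_{2N\rho+\mu})v\longrightarrow \pi(p_{\tau})\Pi_{\mu}v\quad\text{weakly, for every }\tau\in P_+.
\end{equation}
For $\tau=0$ this follows from Step 1. For $\tau\neq 0$ the right-hand side is zero. By \eqref{eq-nonspherical} and \eqref{eq-rate}, where now $m=2N+\la\mu,\alpha_i^{\vee}\ra$, we have $\mathsf{r}_i\Phi(g_{2N\rho+\mu})\rightarrow 0$ for every $i$. No non-zero vector of $V_{\tau}$ is invariant under all $\h_i$, so $\Phi(g_{2N\rho+\mu})\rightarrow 0$. Since $\zeta$ in \eqref{eq-Phi} is arbitrary and $p_{\tau}=\sum_ke^{\tau}_{k1}e^{\tau}_{1k}$, the claim follows.

{\it Step 3: invariance under the $g_{\nu}$.} This is a version of Mautner's argument. Let $\nu,\tau\in P_+$, and choose a finite set $Y$ with $p_{\tau}g_{\nu}=p_{\tau}g_{\nu}p_Y$ by \eqref{eq-finite}. Using \eqref{eq-weak} twice, together with \eqref{eq-semigroup}, we obtain the weak limits
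\begin{align}
\pi(p_{\tau}g_{\nu})\Pi_{\mu}v&=\lim_N\pi(p_{\tau}g_{\nu}p_Yg_{2N\rho+\mu})v\\
&=\lim_N\pi(p_{\tau}g_{2N\rho+\mu+\nu})v=\pi(p_{\tau})\Pi_{\mu+\nu}v .
\end{align}
By \eqref{eq-finite}, the vector $\pi(g_{\nu})\Pi_{\mu}v$ is the sum of finitely many of its components $\pi(p_{\tau}g_{\nu})\Pi_{\mu}v$. Hence $\pi(g_{\nu})\Pi_{\mu}v=\Pi_{\mu+\nu}v$. Averaging over $\mu$, we see that $v'=\Pi v$ satisfies
\begin{equation}\label{eq-fixed}
\pi(p_0)v'=v',\qquad \pi(g_{\nu})v'=v'\quad (\nu\in P_+).
\end{equation}

{\it Step 4: full invariance.} Define $\Phi$ by \eqref{eq-Phi} with $v'$ in place of $v$, for arbitrary $\tau$ and $\zeta$. Put $\Phi'(x)=\Phi(x)-\varepsilon(x)\Phi(1)$. The vector $\Phi(1)\in V_{\tau}$ is invariant, so the maps $A'_V$ attached to $\Phi'$ by \eqref{eq-A} are intertwiners. By \eqref{eq-fixed} we have $\Phi'(g_{\nu})=0$. Thus $\vartheta=A'_{V_{\nu}}\xi_{\nu}$ is killed by all $\hD(E_i)$ and has no component in $V_{\tau}\otimes \xi_{\nu}$.

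Suppose that $\vartheta\neq 0$. Decompose $\vartheta$ according to the weight of the second leg, and take a non-zero component $\vartheta'$ of maximal weight. By \eqref{eq-coproduct}, $(1\otimes E_i)\vartheta'=0$ for all $i$. This forces $\vartheta'\in V_{\tau}\otimes \xi_{\nu}$, which is a contradiction.

So $A'_{V_{\nu}}=0$ for all $\nu$, that is, $\Phi'=0$. As $\tau$ and $\zeta$ are arbitrary, \eqref{eq-finite} gives $\pi(x)v'=\varepsilon(x)v'$ for all $x\in \Pol(G_q)$. Hence $v'$ is invariant, and $\Pi$ is a projection onto the invariant vectors.

{\it Step 5: the dual side.} On the space of bounded conjugate-linear functionals on $X$, the formula $\pi^{\dagger}(y)\zeta=\zeta\circ \pi(y^*)$ defines a representation of growth $(C,s)$. We have $m_{2N\rho+\mu}^*=m_{2N\rho+\overline{\mu}}$, and $\mu\mapsto\overline{\mu}$ permutes $P/P_0$. So $\pi(b_N^*)\rightarrow \Pi$, and the projection associated with $\pi^{\dagger}$ is $\zeta\mapsto \zeta\circ \Pi$. Its range consists of invariant vectors by Step 4. This means that $\Pi\pi(y)=\varepsilon(y)\Pi$ for all $y\in \D$.
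\end{proof}

As in \cite{La08}, the freedom in the growth yields a fixed point theorem for affine actions. A {\it cocycle} for $\pi$ is a linear map $\beta:\D\rightarrow X$ with
\begin{equation}
\beta(xy)=\pi(x)\beta(y)+\beta(x)\varepsilon(y).
\end{equation}
No growth condition is imposed on $\beta$.

\begin{corollary}\label{cor-main}
Under the assumptions of Theorem \ref{thm-main}, for every cocycle $\beta$ there is $v\in X$ such that $\beta(y)=\varepsilon(y)v-\pi(y)v$ for all $y\in \D$.
\end{corollary}

\begin{proof}
Let $\gamma(\lambda)$ be the supremum of $\Vert\beta(u^{\lambda}_{\eta,\xi})\Vert$ over unit vectors. Embed $V_{\lambda+\omega_i}$ into $V_{\lambda}\otimes V_{\omega_i}$, and write two unit vectors as $\xi=\sum_l\xi_l\otimes e_l$ and $\eta=\sum_k\eta_k\otimes e_k$. By \eqref{eq-product},
\begin{equation}
\beta(u^{\lambda+\omega_i}_{\eta,\xi})=\sum_{k,l}\pi(u^{\lambda}_{\eta_k,\xi_l})\beta(u^{\omega_i}_{kl})+\sum_k\beta(u^{\lambda}_{\eta_k,\xi_k}).
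\end{equation}
Since $\sum_k\norm{\eta_k}\norm{\xi_k}\leq 1$, we get $\gamma(\lambda+\omega_i)\leq \gamma(\lambda)+C'q^{-s|\lambda|}$, with $C'$ independent of $\lambda$. Thus $\gamma(\lambda)=O\big((1+|\lambda|)q^{-s|\lambda|}\big)$. Embedding into $V_{\omega_i}\otimes V_{\lambda}$ instead gives the same bound for $\beta\big((u^{\lambda}_{\eta,\xi})^*\big)$.

Fix $s'\in (s,s_0)$. It follows that
\begin{equation}
\pi'(y)=\begin{pmatrix}\pi(y)&\beta(y)\\0&\varepsilon(y)\end{pmatrix}
\end{equation}
is a representation on $X\oplus \mathbb{C}$ of growth $(C'',s')$ for some $C''$. By Theorem \ref{thm-main}, $\pi'(b_N)(0,1)$ converges to an invariant vector. This vector has the form $(v,1)$, because $\varepsilon(b_N)=1$. Its invariance is the desired identity.
\end{proof}

\section{Main examples}

Theorem \ref{thm-main} applies to $SL_q(n,\mathbb{C})=D(SU_q(n))$ for $n\geq 3$, to the doubles of all other simple groups of rank at least two, and to their products. The exponent $s_0$ does not depend on $q$. For instance, $s_0=\frac19$ for $SL_q(3,\mathbb{C})$. We now describe some representations covered by the theorem, and then its limits.

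\subsection{Hilbert spaces}

Unitary representations have growth $(1,0)$. In this case we recover Arano's property (T) theorem \cite{Ar17,Ar18}, without any information on the unitary dual.

More generally, let $\pi$ act on a Hilbert space with $\norm{Z_{\lambda}^{\pm 1}}\leq Cq^{-s|\lambda|}$ for some $s<s_0$. Then Theorem \ref{thm-main} and Corollary \ref{cor-main} apply. This includes all representations with $\sup_{\lambda}\norm{Z_{\lambda}^{\pm1}}<\infty$, whether or not they are unitarizable.

\subsection{Spaces of trivial type}

Let $\pi$ be a unitary representation on $\mathcal{H}$. Left multiplication gives representations of growth $(1,0)$ on $B(\mathcal{H})$ and on the trace class $S^1(\mathcal{H})$.

One can also change the norm of $\mathcal{H}$ itself. For $1\leq p\leq \infty$, let $X_p$ be the $\ell^p$-direct sum of the spaces $\pi(p_{\tau})\mathcal{H}$. The module $V_{\lambda}\otimes V_{\tau}\otimes \overline{V_{\lambda}}$ has at most $n_{\lambda}^2$ inequivalent components. By \eqref{eq-finite}, each operator in \eqref{eq-growth} is a block matrix of contractions with at most $n_{\lambda}^2$ non-zero blocks in each row and column. Its norm on $X_p$ is therefore at most $n_{\lambda}^2$. Since $n_{\lambda}$ grows polynomially, the representation on $X_p$ has growth $(C_s,s)$ for every $s>0$.

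\subsection{Necessity of the assumptions}

Suppose that $G$ has an $SU(2)$ factor. The complementary series of $D(SU_q(2))$ consists of non-trivial irreducible unitary representations converging to the trivial one \cite{Pu93,DFY14}. Let $\pi$ be their direct sum, with the remaining factors acting trivially. Then $\pi$ has no non-zero invariant vector, and $\norm{\pi(y)}\geq |\varepsilon(y)|$ for all $y\in \D$. So no sequence in $\D$ converges in norm to the projection onto the invariant vectors in both $\pi$ and $\varepsilon$. Together with Theorem \ref{thm-main}, this shows that {\it $D(G_q)$ has strong property (T) with respect to all Banach spaces if and only if $G$ has no $SU(2)$ factor.}

Finally, for a group the bound on $\pi(g)^{-1}$ in \eqref{eq-intro2} follows from the bound on $\pi(g)$. Here the second inequality in \eqref{eq-growth} cannot be omitted. Let $X$ be the Fourier algebra of $G_q$, that is, the completion of $\Pol(G_q)$ as the predual of $\ell^{\infty}\text{-}\bigoplus_{\lambda}B(V_{\lambda})$. Let $\Pol(G_q)$ act by left multiplication, and let $f\in \U$ act by
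\begin{equation}
\pi(f)u^{\lambda}_{kl}=\sum_{k',l'}f\big(u^{\lambda}_{l'l}S^{-1}(u^{\lambda}_{kk'})\big)u^{\lambda}_{k'l'}.
\end{equation}
This is the standard adjoint module of $\D$. The transpose of $\pi(f)$ on $B(V_{\lambda})$ is
\begin{equation}
x\mapsto (\id\otimes f\circ S^{-1})\big(u^{\lambda}(x\otimes 1)u^{\lambda *}\big),
\end{equation}
so $\pi(f)$ is bounded. The first inequality in \eqref{eq-growth} holds with $s=0$, because $X$ is a Banach algebra. However, $\pi(m_{\lambda})1$ lies in the span of the coefficients of $u^{\lambda}$ and has counit $1$. These vectors are at mutual distance at least $2$, so $\pi(b_N)$ does not converge. This example is the quantum counterpart of $L^1(H)$, and it is Lemma \ref{lem-smooth} that fails for it.

\end{document}
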